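\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}

\title{AN ELEMENTARY ROUTE TO FRACTURE IN THE INVERSE-DEFORMATION MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosakis, Healey and Alyanak used degree theory for variational inequalities to show that a strain-gradient bar, described by its inverse deformation, breaks at finite stretch along a global bifurcating branch. We give an elementary proof. Every inhomogeneous equilibrium is assembled from copies of one monotone profile, and the mass of that profile is strictly monotone under a common scaling of its two extreme values. The intermediate value theorem then delivers all the branches. The argument also shows that each branch is a simple arc up to fracture, that its fracture stretch is unique, and that there are no other inhomogeneous equilibria.
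\end{abstract}

\maketitle

\section{Introduction}

\noindent A crack is a jump of the deformation, and an energy that penalizes strain gradients ordinarily forbids jumps. Rosakis, Healey \& Alyanak \cite{RHA} removed this obstacle for a bar by combining the inverse formulation of elasticity \cite{shield} with the view of fracture as a phase change \cite{trusk}. Their unknown is the inverse stretch $H\ge0$, which is also the mass density of the deformed bar. An open crack is just an interval on which $H=0$.

Their main result is that unbounded branches of equilibria bifurcate from the homogeneous state, that each reaches fracture at a finite stretch and continues by the opening of cracks, and that the stress-free broken solution on the first branch eventually minimizes the energy. Later work treats a bar on an elastic foundation \cite{GH}, the sharp-interface limit \cite{HPP}, and irreversibility \cite{gupta}. We know of no proof of the main result other than the original one.

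\subsection*{Motivation} The proof in \cite{RHA} derives \textit{a priori} bounds, converts a variational inequality into an operator equation \cite{LS}, computes a Leray--Schauder degree, and applies the Rabinowitz alternative \cite{rabin}. Nodal properties exclude one alternative, and a limiting argument in the phase plane forces fracture.

The model energy $W(F)=(1-1/F)^2$ suggests a shorter way. For this energy, a monotone solution with extreme values $c(1\pm t)$ has mass
\[
m(c,t)=\sqrt{\frac{\ep}{2}}\int_0^\pi\frac{c(1+t\cos\theta)}{\sqrt{2-c(3+t\cos\theta)}}\,d\theta ,
\]
where $\ep$ is the strain-gradient coefficient. This is visibly increasing in $c$. So the requirement that $n$ copies have total mass one determines $c$ as a function of $t\in[-1,1]$. Bifurcation is $t=0$, fracture is $t=\pm1$, and the stretch stays finite in between because $[-1,1]$ is compact. Our main observation, Lemma~\ref{mono}, is that the same monotonicity holds in general.

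\subsection*{Methods} We classify the equilibria first, and then solve one scalar equation. Several ingredients are borrowed. The quadratures for length and mass come from Carr, Gurtin \& Slemrod \cite{cgs}. They appear in \cite[Section 5]{RHA} as a description of a branch already obtained by degree theory. Laugesen \& Pugh \cite{LP} study such quadratures for thin films, including profiles that touch zero. Comparing rescaled integrands is a classical way to prove monotonicity of a period \cite{opial}; here the Lagrange multiplier changes with the scaling, and Lemma~\ref{mono} has to account for that. Our regularity argument is a version of the one in \cite{RHA,kinder}. For instability we localize the monotone rearrangement, cf.\ \cite{GM}, and for the surface energy we use the Modica--Mortola argument \cite{modica}, whose relevance to this model is noted in \cite{HPP}. No result of \cite{RHA} is assumed.

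\subsection*{Results} Theorem~\ref{main} gives global bifurcation, nodal structure, fracture at finite stretch, the form of the broken solutions and the vanishing of their stress. It contains Theorems 3.1, 4.3, 4.5 and 5.1, Proposition 3.2 and Corollary 4.4 of \cite{RHA}, in the numbering of the arXiv version. Theorem~\ref{min} identifies the energy minimizers at large stretch, which is their Theorem 5.2.

Two points need care. First, \cite{RHA} infers from a graph that the characteristic equation has exactly one root in each mode. This is really a hypothesis, and we state it as one. Second, all higher modes are reported there to be unstable. Gupta \cite{gupta} observed that the argument fails for a bar detached from both grips, and found numerically that this state is locally stable. We prove that it is the only exception, and that it is a true one.

In Section 2 we formulate the problem and classify its solutions. In Section 3 we construct the branches, and in Section 4 we treat stability and surface energy. This completes the proof. Section 5 is devoted to the two points just mentioned.

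\section{Formulation and Structure of Equilibria}

As in \cite{RHA}, the stored energy satisfies, for some $\kappa\in(0,1)$ and $\gamma\in(0,\infty)$,
\begin{equation}\label{W}
\begin{gathered}
W\in C^3(0,\infty),\quad W(0^+)=\infty,\quad W(\infty)=\gamma,\quad W(1)=0,\quad W>0\text{ elsewhere},\\
W\text{ is strictly convex on }(0,1/\kappa)\text{ and strictly concave on }(1/\kappa,\infty).
\end{gathered}
\end{equation}
The inverse stored energy is $W^*(z)=zW(1/z)$, with $W^*(0)=0$. Dots denote derivatives of such constitutive functions. Since $\ddot W^*(z)=z^{-3}\ddot W(1/z)$,
\begin{equation}\label{Wstar}
\begin{gathered}
W^*\in C^1[0,\infty)\cap C^3(0,\infty),\quad \dot W^*(0)=\gamma,\quad W^*(0)=W^*(1)=0,\quad W^*>0\text{ elsewhere},\\
W^*\text{ is strictly concave on }[0,\kappa]\text{ and strictly convex on }[\kappa,\infty).
\end{gathered}
\end{equation}
For $\ep>0$, a bar of unit reference length stretched to length $\la$ has energy and admissible set
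\[
E[H]=\int_0^\la\Big[\frac\ep2(H')^2+W^*(H)\Big]dy,\qquad
\KK_\la=\Big\{H\in H^1(0,\la): H\ge0,\ \int_0^\la H\,dy=1\Big\}.
\]
We call $\int H\,dy$ the \emph{mass}. An \emph{equilibrium} is an $H\in\KK_\la$ such that
\begin{equation}\label{VI}
\int_0^\la\big[\ep H'(G-H)'+\dot W^*(H)(G-H)\big]dy\ge0\quad\text{for all }G\in\KK_\la .
\end{equation}
It is \emph{broken} if it has a zero. Its stress is \cite[(5.8)]{RHA}
\begin{equation}\label{stress}
\sigma=\ep\big[HH''-\tfrac12(H')^2\big]+W^*(H)-H\dot W^*(H).
\end{equation}
To compare different lengths, we identify $H$ with the pair $(\la,u)\in(0,\infty)\times H^1(0,1)$, where $u(s)=\la H(\la s)-1$. The trivial solution $H\equiv1/\la$ becomes $(\la,0)$.

Put $q(z)=-\ddot W^*(z)/z^2$. The linearization at $(\la,0)$ has the solution $\cos n\pi s$, $n\ge1$, when
\begin{equation}\label{char}
q(1/\la)=\ep n^2\pi^2 .
\end{equation}
As in \cite[(3.3), (3.4)]{RHA}, where $\ep>0$ is arbitrary, we take it that \eqref{char} has exactly one root $\la_n$ for each $\ep$ and $n$. We do not need the transversality used there. Thus $q$ takes each positive value exactly once. By \eqref{Wstar}, $q\ge0$ on $(0,\kappa]$, $q\le0$ on $[\kappa,\infty)$, and $q$ vanishes on no interval. If it had a zero in $(0,\kappa)$, it would take small positive values twice. Our hypothesis therefore reads
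\begin{equation}\label{q}
q\text{ decreases strictly from }\infty\text{ to }0\text{ on }(0,\kappa].
\end{equation}
This holds, for example, whenever $\ddot W^*$ is nondecreasing on $(0,\kappa)$.

For $0\le a<b$, let $U=U_{a,b}$ be $W^*$ minus the affine function that agrees with it at $a$ and $b$.

\begin{lem}\label{shape}
If $U\ge0$ on $[a,b]$, then $a<\kappa$, $b\le1$, $\dot U(a)>0$, $U\le0$ on $[0,a]$, and $U>0$ on $(a,b)$.
\end{lem}

\begin{proof}
$U$ cannot be strictly convex on $[a,b]$, so $a<\kappa$. Strict concavity on $[0,\kappa]$ then gives $\dot U(a)>0$ and $U\le0$ on $[0,a]$. A zero of $U$ in $(a,b)$ would be a minimum, so by Rolle's theorem $\dot U$ would have three zeros, whereas \eqref{Wstar} allows at most two. Finally, $b>1$ would give $U(1)<0$.
\end{proof}

Call $(a,b)$ \emph{admissible} if $U>0$ on $(a,b)$ and $\dot U(a)>0>\dot U(b)$. The equation
\begin{equation}\label{first}
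\frac\ep2(H')^2=U(H)
\end{equation}
then has a strictly increasing solution that runs from $a$ to $b$ on a finite interval, unique up to translation. We call it and its mirror image \emph{ramps}. A ramp satisfies $\ep H''=\dot U(H)$, with $H'=0$ at both ends. A \emph{chain of mode $n$} is obtained by placing $n$ ramps of one admissible pair end to end, alternately rising and falling. If $a=0$, any of the zeros may in addition be replaced by an interval on which $H=0$. Such an interval is a \emph{gap}, that is, an open crack. Chains are $C^1$.

\begin{prop}\label{chains}
The nonconstant equilibria are exactly the chains of mass one. Their stress is constant, and it is zero if they are broken.
\end{prop}

\begin{proof}
Given $H\in\KK_\la$ and a number $\vp$, set
\[
L(G)=\int_0^\la\big[\ep H'G'+(\dot W^*(H)-\vp)G\big]dy .
\]
If $H$ is a chain, choose $\vp$ so that $\dot U=\dot W^*-\vp$. Integration by parts gives $L(G)=\dot U(a)\int_{\rm gaps}G\,dy$. Hence $L(G-H)\ge0$ for $G\in\KK_\la$, which is \eqref{VI}.

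Conversely, let $H$ be a nonconstant equilibrium, and choose $\vp$ so that $L(H)=0$. By \eqref{VI} and homogeneity, $L(G)\ge0$ for every $G\ge0$. Consequently $L(G)=0$ whenever $H\pm G\ge0$. Extend $H$ to an even, $2\la$-periodic function. Folding test functions back onto $[0,\la]$, we obtain
\begin{equation}\label{ode}
\ep H''\le\dot W^*(H)-\vp\quad\text{in distributions on }\mathbb R,\quad\text{with equality on }\{H>0\}.
\end{equation}
So $H$ is $C^2$ where it is positive, and $H-Cy^2$ is concave for some $C$. At a zero $p$, which is a minimum, the one-sided derivatives satisfy $0\le H'(p^+)\le H'(p^-)\le0$. Thus $H$ is differentiable everywhere, and therefore $C^1$ by concavity. By symmetry $H'(0)=H'(\la)=0$.

By \eqref{ode}, the stress \eqref{stress} equals $W^*(H)-\vp H-\frac\ep2(H')^2$. This function is continuous, is locally constant on $\{H>0\}$, and vanishes on $\{H=0\}$. It is therefore constant, and zero if $H$ is broken. Evaluating it where $H$ attains $a=\min H$ and $b=\max H$, we find that \eqref{first} holds everywhere with $U=U_{a,b}$. In particular Lemma~\ref{shape} applies. Also $\dot U(b)\ne0$, since otherwise uniqueness for $\ep H''=\dot U(H)$ would give $H\equiv b$. Hence $(a,b)$ is admissible.

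Now $H'$ vanishes exactly where $H\in\{a,b\}$, so each component of $\{a<H<b\}$ carries a full ramp. These have equal lengths, so finitely many lie in $[0,\la]$. Since $\dot U(a),\dot U(b)\ne0$, \eqref{ode} allows $H$ to be constant on an interval only at the level $0$. Thus $H$ is a chain.
\end{proof}

\section{Global Branches via Scaling}

It remains to find the ramps of mass $1/n$. For $(c,t)$ in $\Sigma=(0,\infty)\times[-1,1]$ and $\theta\in\mathbb R$, put
\[
a=c(1-|t|),\quad b=c(1+|t|),\quad z=c(1+t\cos\theta),\quad D(c,t,\theta)=-2W^*[a,z,b],
\]
where the bracket denotes the second divided difference. The function $D$ is continuous. For $t\ne0$ this holds because $W^*\in C^1[0,\infty)$, and near $t=0$ because $D=-\ddot W^*(\xi)$ for some $\xi\in[a,b]$. Moreover
\begin{equation}\label{D}
2U(z)=(z-a)(b-z)D=(ct\sin\theta)^2D\quad(t\ne0),\qquad D(c,0,\theta)=c^2q(c).
\end{equation}
Let $\Omega$ be the relatively open subset of $\Sigma$ on which $D>0$ for all $\theta$. For $t\ne0$, we have $(c,t)\in\Omega$ exactly when $(a,b)$ is admissible. The substitution $H=z$ turns \eqref{first} into $\ep(\theta')^2=D$. So the chains of mode $n$ without gaps are
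\begin{equation}\label{param}
H=c(1+t\cos\theta),\qquad y=\int_0^\theta\sqrt{\ep/D}\,d\theta,\qquad 0\le\theta\le n\pi,
\end{equation}
with $(c,t)\in\Omega$ and $t\ne0$. The sign of $t$ records whether the first ramp falls or rises. Each ramp has mass
\begin{equation}\label{mass}
m(c,t)=\int_0^\pi z\sqrt{\ep/D}\,d\theta .
\end{equation}
We use \eqref{param} and \eqref{mass} also when $t=0$, and we set $m=\infty$ outside $\Omega$. Note that $m(c,0)=\pi\sqrt{\ep/q(c)}$ when $q(c)>0$. Thus $m(c,0)=1/n$ is the characteristic equation \eqref{char}, and at its root \eqref{param} gives the trivial solution of length $\la_n$.

\begin{lem}\label{limits}
The function $m:\Sigma\to(0,\infty]$ is continuous. It is infinite for $c\ge1$, and it tends to $0$ uniformly in $t$ as $c\to0$.
\end{lem}

\begin{proof}
Continuity is in question only at a point $(c,t)\notin\Omega$ that is a limit of points of $\Omega$. There $D\ge0$, with a zero. By Fatou's lemma it suffices to show that the integral \eqref{mass} diverges at this point. If $t=0$, then $D\equiv0$. If $t\ne0$, Lemma~\ref{shape} leaves only the possibility $\dot U(b)=0$. Then $U=O((b-z)^2)$, and the integral equals $\int_a^bz\sqrt{\ep/(2U)}\,dz=\infty$.

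For $c\ge1$ we have $q(c)\le0$, and $b>1$ if $t\ne0$, so $(c,t)\notin\Omega$.

For small $c$, let $k=\inf_{(0,2c]}q$, which tends to $\infty$ as $c\to0$. The function $W^*(z)+kz^4/12$ is concave on $[0,b]$, and the second divided difference of $z^4$ at $a,z,b$ is at least $b^2$. Hence $D\ge kb^2/6$ and $m\le\pi\sqrt{6\ep/k}$.
\end{proof}

\begin{lem}\label{mono}
If $(c,t)\in\Omega$ and $0<r<1$, then $m(rc,t)<m(c,t)$.
\end{lem}

\begin{proof}
For $t=0$ this is \eqref{q}. For $t\neq0$, write $U=U_{a,b}$ and $\tilde U=U_{ra,rb}$. It suffices to prove that
\begin{equation}\label{Delta}
\Delta(z):=\tilde U(rz)-r^4U(z)>0\qquad\text{for }a<z<b.
\end{equation}
Indeed, \eqref{D} then gives $D(rc,t,\theta)\ge r^2D(c,t,\theta)$, strictly for $0<\theta<\pi$, and the lemma follows from \eqref{mass}.

Suppose first that $rz\ge\kappa$, so that $a<rb<b$. The affine function $U-\tilde U$ takes the values $U(ra)\le0$ at $ra$ and $U(rb)>0$ at $rb$, by Lemma~\ref{shape}. Its value at $rz$ is therefore at most $U(rb)$. Since $\dot U$ increases on $[\kappa,\infty)$,
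\[
\tilde U(rz)\ge U(rz)-U(rb)=-r\int_z^b\dot U(r\xi)\,d\xi\ge-r\int_z^b\dot U(\xi)\,d\xi=rU(z)>r^4U(z).
\]
The remaining values of $z$ form the interval $(a,z_0)$, where $z_0=\min(b,\kappa/r)$. There, by \eqref{q},
\[
\ddot\Delta(z)=r^4z^2\big[q(z)-q(rz)\big]<0 .
\]
Since $\Delta(a)=0$ and $\Delta(z_0)\ge0$, strict concavity completes the proof of \eqref{Delta}.
\end{proof}

Let $\mathcal S$ be the closure of the set of nontrivial solution pairs. Let $\CC_n$ consist of $(\la_n,0)$ and all equilibria of mode $n$.

\begin{thm}\label{main}
The connected components of $\mathcal S$ are the pairwise disjoint sets $\CC_1,\CC_2,\dots$, and the following hold for each $n$.
\begin{enumerate}
\item[(i)] $\CC_n$ is unbounded, and $(\la_n,0)$ is its only trivial point. At its other points, $u\in C^1[0,1]$ has exactly $n$ zeros, all simple and in $(0,1)$.
\item[(ii)] The points of $\CC_n$ without gaps form a simple arc $P_n(t)$, $-1\le t\le1$, with $P_n(0)=(\la_n,0)$. They are unbroken for $|t|<1$. The endpoints $P_n(\pm1)$ are broken and have the same stretch $\la_n^*\in(1,\infty)$. In particular, the unbroken part of $\CC_n$ is bounded and has broken solutions in its closure.
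\item[(iii)] The rest of $\CC_n$ is obtained by inserting gaps, of any total length $\la-\la_n^*>0$, at the zeros of $H$ in $P_n(\pm1)$. Every broken solution on $\CC_n$ has $n$ ramps of length $\la_n^*/n$ and carries no stress.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{limits}, the set $Z_n=\{m=1/n\}\subset\Omega$ is compact. Formula \eqref{param}, together with $H'=-ct\sin\theta\sqrt{D/\ep}$, maps $Z_n$ continuously into $(0,\infty)\times C^1[0,1]$. The map is injective, because $a$, $b$ and $H(0)$ determine $(c,t)$. By Proposition~\ref{chains}, its image is the part of $\CC_n$ without gaps. The rest of $\CC_n$ comes from inserting gaps when $t=\pm1$. The result depends continuously on the gap lengths, and $\la$ increases by their sum. Hence $\CC_n$ is closed.

The sets $\CC_n$ are disjoint, since a chain determines its mode and the $\la_n$ are distinct. Unit mass gives $\la\ge1/b\ge1/(2c)$, and $m$ has a positive lower bound on each set $\{c\ge c_0\}$ with $c_0>0$. So a bounded range of $\la$ meets only finitely many $\CC_n$. Thus $\bigcup_n\CC_n$ is closed, it contains $\mathcal S$, and each $\CC_n$ is open and closed in it.

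By Lemmas~\ref{limits} and~\ref{mono} and the intermediate value theorem, the equation $m(c,t)=1/n$ has exactly one solution $c_n(t)$ for each $t\in[-1,1]$. The function $c_n$ has the compact graph $Z_n$, so it is continuous. This gives the arc $P_n$. It follows that $\CC_n$ is connected and unbounded, and that $(\la_n,0)\in\mathcal S$. So the $\CC_n$ are the components of $\mathcal S$.

On the arc, $\min H=c_n(t)(1-|t|)$ vanishes exactly at $t=\pm1$. Since $m$ is even in $t$, both endpoints are built from the same ramps and have the same length $\la_n^*$. This exceeds $1$ because $H\le1$ and $H$ is nonconstant. Finally, the mean value $1/\la$ of a chain lies strictly between $a$ and $b$, so $u$ has one simple zero inside each ramp and no others. The statement about stress is in Proposition~\ref{chains}.
\end{proof}

\section{Stability and Surface Energy}

Following \cite{RHA}, we call an equilibrium \emph{stable} if it minimizes $E$ on $\KK_\la$, \emph{locally stable} if it is a local minimizer in the $H^1$ norm, and \emph{unstable} if it is neither. A chain of mode $2$ with a gap at each end of $[0,\la]$ will be called \emph{floating}.

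\begin{prop}\label{unstable}
The trivial solution is locally stable for $\la<\la_1$ and unstable for $\la>\la_1$. An equilibrium of mode $n\ge2$ is never stable, and it is unstable unless it is floating.
\end{prop}

\begin{proof}
At $H\equiv1/\la$ the second variation is $\int_0^\la[\ep(\eta')^2-\la^{-2}q(1/\la)\eta^2]dy$, where $\eta$ has mean zero. By Wirtinger's inequality it is coercive if $q(1/\la)<\ep\pi^2$. It is negative at $\eta=\cos(\pi y/\la)$ if $q(1/\la)>\ep\pi^2$. With \eqref{q}, this proves the first claim.

Let $H$ have mode $n\ge2$ and not be floating. If $H$ attains its maximum at two points, call them $p$ and $p'$. Otherwise $H$ has one rising ramp followed by one falling ramp. Then let $p$ and $p'$ be their lower ends, labelled so that there is no gap at $p$. In both cases $H(p)=H(p')$, and $k$ ramps end at $p$, where $k=1$ or $2$.

Call the part of a ramp within a small distance $\delta$ of $p$ or $p'$ a \emph{tip}. All tips are congruent, so they have the same gradient energy $\tau>0$. Delete the $k$ tips at $p$, dilate one tip at $p'$ horizontally by the factor $k+1$, and slide the pieces together. The new function is continuous on $[0,\la]$ and has the same distribution of values as $H$. So it lies in $\KK_\la$, and $\int W^*$ is unchanged. The gradient energy of the tips involved, however, drops from $(k+1)\tau$ to $\tau/(k+1)$. As $\delta\to0$ the new function tends to $H$ in $H^1$, since slopes stay bounded and the other pieces move by $O(\delta)$. Thus $H$ is unstable.

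A floating chain can be translated at constant energy until one gap closes. It is then unstable, so its energy is not the minimum.
\end{proof}

\begin{thm}\label{min}
Let $\bar\la<\infty$ be the largest stretch on the arc $P_1$. For each $\la>\bar\la$, the branch $\CC_1$ contains exactly two solutions, which are mirror images with one end crack. They minimize $E$ on $\KK_\la$, and they are the only stable equilibria. Any other locally stable equilibrium is floating.
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{main}(iii). A minimizing sequence is bounded in $H^1$, so a subsequence converges weakly and uniformly to a minimizer, which satisfies \eqref{VI}. Since $\la>\bar\la\ge\la_1$, Propositions~\ref{chains} and~\ref{unstable} show that every minimizer has mode $1$, and so does every local minimizer that is not floating. The two solutions of mode $1$ have equal energy.
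\end{proof}

The surface energy formula of \cite{RHA} is a consequence.

\begin{prop}\label{surface}
The common energy $E_*$ of the broken solutions on $\CC_1$ satisfies
\[
E_*=\sqrt\ep\int_0^1\sqrt{2W^*(z)}\,dz+o(\sqrt\ep)\qquad\text{as }\ep\to0 .
\]
\end{prop}

\begin{proof}
We have $\frac\ep2(G')^2+W^*(G)\ge\sqrt{2\ep W^*(G)}\,|G'|$ for every $G\ge0$. Equality holds for the function defined by $y=\int_0^G\sqrt{\ep/(2W^*(z))}\,dz$, which rises from $0$ to $1$ on $[0,\infty)$. Cut this function off where its mass reaches one, and precede it by a long interval of zeros. Comparison with it in Theorem~\ref{min} gives the upper bound in
\[
\int_0^b\sqrt{2\ep W^*}\,dz\le E_*\le\int_0^1\sqrt{2\ep W^*}\,dz ,
\]
where $b\le1$ is the maximum of the broken solution. The pointwise inequality gives the lower bound. Also $U_{0,b}\ge0$ means that $W^*(z)\ge zW(1/b)$ on $[0,b]$. Hence $W(1/b)\le E_*\to0$, and so $b\to1$.
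\end{proof}

\section{Scope of the Results}

Nothing in this section is needed above. One might read the root condition of \cite{RHA} as imposed at a single value of $\ep$ only. Global bifurcation and fracture then still follow from our argument, with a fact of plane topology in place of Lemma~\ref{mono}. Minimality of the first branch, however, can fail.

\begin{prop}\label{weak}
Assume \eqref{W}. Instead of \eqref{q}, suppose only that for one given $\ep$, \eqref{char} has exactly one root $\la_n$ for each $n$. Then the component of $\mathcal S$ through $(\la_n,0)$ is unbounded, and its other points are chains of mode $n$. Its unbroken part is bounded, and it contains a compact connected set joining $(\la_n,0)$ to a broken solution.
\end{prop}

\begin{proof}
The function $q-\ep n^2\pi^2$ is negative on $(1/\la_n,\infty)$. It has constant sign on $(0,1/\la_n)$, and this sign is positive because $\la_{n+1}$ exists. Hence $q(0^+)=\infty$. Proposition~\ref{chains}, Lemma~\ref{limits} and the first two paragraphs of the proof of Theorem~\ref{main} use no more of \eqref{q} than this.

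We now use the scalar case of Browder's theorem \cite{browder}: if a continuous function on $[c_0,1]\times[-1,1]$ is negative for $c=c_0$ and positive for $c=1$, then its zero set contains a compact connected set meeting both $t=-1$ and $t=1$. Apply it to $\min(m,2)-1/n$, with $c_0$ small. The resulting subset of $Z_n$ crosses $t=0$, necessarily at $c=1/\la_n$. Its image under \eqref{param} joins $(\la_n,0)$ to broken solutions, in which gaps of any length can be opened.
\end{proof}

\begin{ex}
Take $\ep=3$ and $W_0(F)=(1-F^{-3})^2$, which satisfies \eqref{W}. Here $q(z)=24-42z^3<3\pi^2$, so \eqref{char} has no root. Thus some root condition must be added to \eqref{W}.

Consider the profile given in the reference coordinate $x\in[0,1]$ by $H^{3/2}=w(x)=\frac12\cos(\pi x/2)$, with $dy=dx/H$. It has mass one and finite length, and it can be extended by zero to any larger length. Its energy is
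\[
\int_0^1\Big[\frac23w_x^2+(1-w^2)^2\Big]dx=\frac{\pi^2}{48}+\frac{99}{128}<0.98 .
\]

We now perturb $W_0^*$ near $0$. Fix a smooth function $\rho>0$ on $(0,\infty)$ with $\rho(\zeta)=1/\zeta$ on $(0,1]$, $\rho<25$ on $[1,\infty)$, $\rho=24$ for large $\zeta$, and $\int_0^\infty\zeta^3(\rho-24)\,d\zeta=0$. Define $W^*$ by
\[
q(z)=\rho(z/\delta)-42z^3,\qquad W^*(1)=\dot W^*(1)=0 .
\]
The integral condition gives $W^*(0)=0$, and $W^*\to W_0^*$ in $C^1$ as $\delta\to0$. For small $\delta$, \eqref{W} holds, and \eqref{char} has exactly one root for each $n$. This root is transversal and satisfies $1/\la_n<\delta$.

If $b=\delta$, then $D\le\delta^2$ and $m\ge\pi\sqrt3/2>1$. By connectedness, $\max H<\delta$ on the whole component of $\mathcal S$ through $(\la_1,0)$. On that component $E\ge W^*(\delta)/\delta$ by concavity, and this bound tends to $1$ as $\delta\to0$. So for small $\delta$ and large $\la$, the profile above has less energy than any solution on the first branch. Theorem 5.2 of \cite{RHA} is therefore false if the root condition is imposed at one $\ep$ only.
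\end{ex}

Finally we show that the exception in Proposition~\ref{unstable} cannot be removed, in agreement with the computations of \cite{gupta}. We again assume \eqref{q}.

\begin{prop}\label{floating}
Every floating equilibrium $H$ is locally stable.
\end{prop}

\begin{proof}
First let $G\in\KK_\la$ vanish at both ends. Cut it into two pieces of mass $1/2$, and extend each by zero to a long interval. Theorem~\ref{min} applies to mass $1/2$ after doubling $y$ and replacing $\ep$ by $4\ep$. So each piece has at least the energy of a ramp of $H$, and $E[G]\ge E[H]$.

Now let $G\to H$ in $\KK_\la$. Let $I$ be the support of $H$, let $J$ be the union of its two gaps, and let $d$ be the length of the shorter gap. Let $y_1<y_2$ minimize $G$ on the two closed gaps, and put $\eta=\max_iG(y_i)$. Define $G_0=(G-\eta)_+$ on $[y_1,y_2]$ and $G_0=0$ elsewhere. Then $G_0\to H$ in $H^1$, and $|G_0'|\le|G'|$.

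Put $R=G-G_0\ge0$ and $\mu=\int R\,dy$. On $I$ we have $R\le\eta$, with equality off a set of measure $o(1)$. Also $\int_JR\,dy\ge\eta d$, and hence $\int_JR\,dy\ge\mu d/\la$. With $\vp$ as in Proposition~\ref{chains}, $\int_I(\dot W^*(H)-\vp)\,dy=0$. Therefore
\[
E[G]-E[G_0]\ge\int_0^\la\dot W^*(H)R\,dy+o(\mu)=\vp\mu+(\gamma-\vp)\int_JR\,dy+o(\mu).
\]
On the other hand, $L(H)=0$ gives $E[G_0/(1-\mu)]-E[G_0]=\vp\mu+o(\mu)$. Since $\gamma-\vp=\dot U(0)>0$, we get $E[G]\ge E[G_0/(1-\mu)]$ for $G$ near $H$. By the first paragraph, the right side is at least $E[H]$.
\end{proof}

\end{document}
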